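\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\He}{\mathcal{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\End}{End}

\title{Ascendant subgroups, solvable groups\\ and $C^*$-completions of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palma proved that the completions $C^*(L^1(G,\Gamma))$ and $pC^*(\overline G)p$ of a Hecke algebra agree when $L^1(\overline G)$ is quasi-symmetric, and asked whether amenability of $\overline G$ is enough. We show that quasi-symmetry is only needed for the completion of one ascendant subgroup containing $\Gamma$, because positivity of a representation of the Hecke algebra can be tested on any such subgroup. This also gives Hall's equivalence for every ascendant Hecke subgroup and for every Hecke subgroup of a locally nilpotent group. By a different method we prove that the two completions agree when $\Gamma$ is finite and $G$ is solvable, or an amenable linear group, whatever the growth of $G$. Finally, we answer Palma's question in the negative: the completions differ for an infinite Hecke subgroup of a finitely generated solvable linear group.
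\end{abstract}

\section{Introduction}

A subgroup $\Gamma$ of a group $G$ is a \emph{Hecke subgroup}, and $(G,\Gamma)$ is a \emph{Hecke pair}, when $\Gamma$ is commensurable with all of its conjugates. The double cosets of $\Gamma$ then span a $^*$-algebra $\He(G,\Gamma)$, the \emph{Hecke algebra}. It is a corner $pC_c(\overline G)p$ in the convolution algebra of a totally disconnected group $\overline G$, the Schlichting completion of the pair. This gives two natural ways of completing it. One may take the enveloping $C^*$-algebra of the Banach $^*$-algebra $L^1(G,\Gamma)=pL^1(\overline G)p$, or one may take the corner of $C^*(\overline G)$. The first completion maps onto the second, and this article is about when that map is an isomorphism:
\begin{equation}\label{iso}
C^*(L^1(G,\Gamma))\cong pC^*(\overline G)p .
\end{equation}
In terms of representations, (\ref{iso}) says that every $^*$-representation of $L^1(G,\Gamma)$ is realized on the $\Gamma$-fixed vectors of a unitary representation of $G$. The stronger statement with $\He(G,\Gamma)$ in place of $L^1(G,\Gamma)$ was studied by Hall \cite{Hall} and is known as \emph{Hall's equivalence}.

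Kaliszewski, Landstad and Quigg \cite{KLQ} proved (\ref{iso}) for Hermitian $\overline G$. They proved Hall's equivalence when the conjugates of $\Gamma$ are downward directed, and when $\Gamma\trianglelefteq N\trianglelefteq G$ for some $N$. The main theorem of Palma's article \cite{Palma} extends the first of these results to all pairs for which $L^1(\overline G)$ is \emph{quasi-symmetric}, a class that includes the groups of subexponential growth. The limits of this hypothesis were later found by Samei and Wiersma \cite{SW}. It forces $\overline G$ to be amenable, and for a discrete elementary amenable group it is equivalent to subexponential growth. In another direction, Hall's equivalence is known for Iwahori subgroups of $p$-adic groups (see \cite{BM}), and Caprace, Lou\'e and Thom \cite{CLT} have recently extended this to chamber stabilizers in groups acting properly and Weyl-transitively on thick locally finite buildings. On the negative side, (\ref{iso}) fails for $(SL_2(\QQ_q),SL_2(\ZZ_q))$ (\cite{Palma}, see also \cite{Hermann}) and for its analogues of higher rank \cite{LP}. These groups are not amenable, and \cite{Palma} ends by asking whether (\ref{iso}) holds whenever $\overline G$ is amenable.

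Our goal is to extend Palma's theorem beyond quasi-symmetric groups and to answer this question.

In Section \ref{sec:asc} we show that a representation of $\He(G,\Gamma)$ comes from a unitary representation of $G$ as soon as its restriction to $\He(H,\Gamma)$ comes from one of $H$, for some ascendant subgroup $H\supseteq\Gamma$ (Theorem \ref{thm:asc}). Hence (\ref{iso}) holds if the Schlichting completion of one such pair $(H,\Gamma)$ has a quasi-symmetric group algebra. Palma's theorem is the case $H=G$. Nothing is required of the factors between $H$ and $G$, so $\overline G$ need not be amenable. Among the consequences is that (\ref{iso}) holds for all Hecke subgroups of all metabelian groups, and more generally of all nilpotent-by-nilpotent groups.

This gives no reduction when the conjugates of $\Gamma$ generate $G$. Section \ref{sec:fin} develops a second method, which works in that situation provided that $\Gamma$ is finite. We prove (\ref{iso}) for every finite subgroup of a group having a solvable normal subgroup with quotient of subexponential growth (Theorem \ref{thm:fin}). It follows that (\ref{iso}) holds for finite subgroups of amenable linear groups, and for all Hecke subgroups of virtually polycyclic groups. By \cite{SW}, no discrete solvable group of exponential growth has a quasi-symmetric group algebra.

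In Section \ref{sec:hall} we apply Theorem \ref{thm:asc} to Hall's equivalence. We obtain it for every ascendant Hecke subgroup, and for every Hecke subgroup of a group that is locally nilpotent modulo a locally finite normal subgroup. The latter class contains all six classes of groups treated in \cite[Section 6]{Palma}, for three of which $\Gamma$ was assumed there to be finite.

In Section \ref{sec:ex} we show that amenability does not imply (\ref{iso}) (Theorem \ref{thm:ex}). The group in our example is an extension of a Heisenberg group by a virtually cyclic group. It is solvable and linear, so the finiteness of $\Gamma$ cannot be omitted in Section \ref{sec:fin}. It also has a nilpotent-by-abelian subgroup of index two, so the result on nilpotent-by-nilpotent groups does not pass to finite extensions.

\section{Preliminaries}\label{sec:pre}

Representations of unital $^*$-algebras are unital and act by bounded operators on Hilbert spaces. The sign $\cong$ between two completions of a Hecke algebra means that the canonical surjection is injective.

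\subsection{Hecke algebras and Schlichting completions}

The facts in this subsection can be found in \cite{Tzanev} and \cite{KLQ}. The Schlichting completion of a Hecke pair $(G,\Gamma)$ consists of a totally disconnected locally compact group $\overline G$, a compact open subgroup $\overline\Gamma$ with trivial normal core, and a homomorphism $\theta:G\to\overline G$ with dense image such that $\theta^{-1}(\overline\Gamma)=\Gamma$. The kernel of $\theta$ is the normal core of $\Gamma$. Dividing by it gives the \emph{reduction} of the pair, which has the same Hecke algebra. If $\Gamma$ is finite and has trivial core, then $\overline G=G$ is discrete.

Let $M_c(\overline G)$ be the unital $^*$-algebra of compactly supported measures on $\overline G$. We identify $x\in G$ with the point mass at $\theta(x)$, and we let $p$ be the Haar probability measure of $\overline\Gamma$. Then $\He(G,\Gamma)=pM_c(\overline G)p$. The elements $\epsilon_x=pxp$, one for each double coset, form a basis of it, and
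\begin{equation}\label{product}
\epsilon_x^*=\epsilon_{x^{-1}},\qquad \epsilon_x\epsilon_y=\int_{\overline\Gamma}\epsilon_{x\gamma y}\,d\gamma .
\end{equation}
The integral is just the average over $\gamma\in\Gamma/(\Gamma\cap y\Gamma y^{-1})$. The algebra $L^1(G,\Gamma)$ is the completion in the $\ell^1$-norm of this basis. A $^*$-representation $\pi$ of $\He(G,\Gamma)$ therefore extends to $L^1(G,\Gamma)$ exactly when $\sup_x\|\pi(\epsilon_x)\|<\infty$. We then call $\pi$ \emph{bounded}.

If $\Gamma\subseteq H\subseteq G$, then $\He(H,\Gamma)$ is the span of the $\epsilon_x$ with $x\in H$. We write $H^-$ for the closure of $\theta(H)$ in $\overline G$, which is an open subgroup. The Schlichting completion $\overline H$ of $(H,\Gamma)$ is the quotient of $H^-$ by the core of $\overline\Gamma$ in $H^-$.

\subsection{Positivity and $C^*$-completions}

We denote by $C^*(G,\Gamma)$ the enveloping $C^*$-algebra of $\He(G,\Gamma)$, when there is one, and by $C^*_r(G,\Gamma)$ the completion in the regular representation.

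\begin{definition}
A $^*$-representation $\pi$ of $\He(G,\Gamma)$ is \emph{positive} if the operator matrix $\big(\pi(\epsilon_{x_i^{-1}x_j})\big)_{i,j}$ is positive for all $n$ and all $x_1,\dots,x_n\in G$.
\end{definition}

This is the $\langle\rangle_R$-positivity of \cite{KLQ} and \cite{Palma}, that is, the condition $\pi(f^*f)\ge0$ for all $f\in C_c(\overline G)p$. In one direction, use that the elements $xp$ span $C_c(\overline G)p$. In the other, take $f=\sum x_ipa_i$ with $a_i\in\He(G,\Gamma)$ and work in one cyclic subspace at a time. If $\pi$ is bounded, the condition extends by continuity to $f\in L^1(\overline G)p$.

\begin{theorem}[Kaliszewski, Landstad, Quigg \cite{KLQ}]\label{thm:KLQ}
Let $(G,\Gamma)$ be a Hecke pair.
\begin{enumerate}
\item[(i)] A $^*$-representation $\pi$ of $\He(G,\Gamma)$ is positive if and only if there is a continuous unitary representation $U$ of $\overline G$ such that $\pi$ is the restriction of $f\mapsto U(f)$ to the range of $U(p)$.
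\item[(ii)] The isomorphism (\ref{iso}) holds if and only if all bounded $^*$-representations are positive.
\item[(iii)] All $^*$-representations are positive if and only if $C^*(G,\Gamma)$ exists and $C^*(G,\Gamma)\cong C^*(L^1(G,\Gamma))\cong pC^*(\overline G)p$. In that case Hall's equivalence holds.
\end{enumerate}
\end{theorem}

\begin{theorem}[Tzanev \cite{Tzanev}, in the form given in \cite{Palma}]\label{thm:Tz}
The group $\overline G$ is amenable precisely when $pC^*(\overline G)p\cong C^*_r(G,\Gamma)$.
\end{theorem}

Note that $\overline G$ is amenable whenever the discrete group $G$ is, because $\theta(G)$ is dense.

\subsection{Growth and quasi-symmetry}

Let $O$ be a locally compact group with left Haar measure $\mu$. It has \emph{subexponential growth} if $\mu(V^k)^{1/k}\to1$ for each compact neighbourhood $V$ of the identity. It has \emph{polynomial growth} if each of the sequences $\mu(V^k)$ is bounded by a polynomial. We do not assume $O$ to be compactly generated. The algebra $L^1(O)$ is \emph{quasi-symmetric} if $f^**f$ has nonnegative spectrum in $L^1(O)$ for all $f\in C_c(O)$.

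\begin{theorem}[Palma \cite{Palma}]\label{thm:Palma}
Quasi-symmetry of $L^1(\overline G)$ implies (\ref{iso}). Subexponential growth of $\overline G$ implies quasi-symmetry of $L^1(\overline G)$.
\end{theorem}

We will also use Losert's theorem \cite{Losert}: a compactly generated locally compact group of polynomial growth has a compact normal subgroup whose quotient is a Lie group. In a totally disconnected group such a subgroup is open.

\subsection{Systems}

It is convenient to have a notion of positivity for several projections that need not be conjugate.

\begin{definition}
A \emph{system} $\Phi$ over a unital $^*$-algebra $A$ consists of projections $e_1,\dots,e_n\in A$, Hilbert spaces $\K_1,\dots,\K_n$ (possibly zero) and linear maps $\Phi_{ij}:A\to B(\K_j,\K_i)$ such that
\[
\Phi_{ii}(1)=1,\qquad \Phi_{ij}(a)^*=\Phi_{ji}(a^*),\qquad \Phi_{ij}(a)\Phi_{jk}(b)=\Phi_{ik}(ae_jb)
\]
for all $a,b\in A$. Its \emph{Gram operator} is the self-adjoint operator $T=(\Phi_{ij}(1))_{i,j}$ on $\bigoplus\K_i$. The system is \emph{positive} if $T\ge0$.
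\end{definition}

The axioms imply that $\Phi_{ij}(e_ia)=\Phi_{ij}(a)=\Phi_{ij}(ae_j)$. A $^*$-representation $\pi$ of $\He(G,\Gamma)$ and elements $x_1,\dots,x_n\in G$ define a system over $M_c(\overline G)$ by
\begin{equation}\label{heckesystem}
e_i=x_ipx_i^{-1},\qquad \Phi_{ij}(a)=\pi(px_i^{-1}ax_jp),
\end{equation}
and $\pi$ is positive exactly when all of these systems are.

\begin{lemma}\label{lem:gram}
Let $\Phi$ be a system and put $d=\sum_{i=1}^n(1-e_i)$. If $\limsup_k\|\Phi_{ij}(d^k)\|^{1/k}\le n$ for all $i,j$, then $\Phi$ is positive.
\end{lemma}

\begin{proof}
Write $\Phi(a)$ for the matrix $(\Phi_{ij}(a))$. The product rule gives $\Phi(a)(n-T)=\Phi(ad)$, and so $\Phi(d^k)=T(n-T)^k$. If $-\lambda<0$ were in the spectrum of $T$, we would have $\|\Phi(d^k)\|\ge\lambda(n+\lambda)^k$ for all $k$, contrary to the hypothesis.
\end{proof}

\section{Ascendant subgroups}\label{sec:asc}

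A subgroup $H$ of $G$ is \emph{ascendant} if there is a chain $(H_\alpha)_{\alpha\le\beta}$, indexed by ordinals, with $H_0=H$, $H_\beta=G$, $H_\alpha\trianglelefteq H_{\alpha+1}$, and $H_\lambda=\bigcup_{\alpha<\lambda}H_\alpha$ at limit ordinals $\lambda$. Subnormal subgroups correspond to finite $\beta$. The main result of this section is the following.

\begin{theorem}\label{thm:asc}
Let $(G,\Gamma)$ be a Hecke pair and let $H$ be an ascendant subgroup of $G$ containing $\Gamma$. A $^*$-representation of $\He(G,\Gamma)$ is positive if and only if its restriction to $\He(H,\Gamma)$ is positive. In particular, if (\ref{iso}) holds for $(H,\Gamma)$, then it holds for $(G,\Gamma)$.
\end{theorem}

\begin{lemma}\label{lem:normal}
Let $\Gamma\subseteq N\trianglelefteq G$. A $^*$-representation $\pi$ of $\He(G,\Gamma)$ whose restriction to $\He(N,\Gamma)$ is positive is itself positive.
\end{lemma}

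\begin{proof}
By Theorem \ref{thm:KLQ}(i) there is a unitary representation $U$ of $N^-$, factoring through $\overline N$, such that $\|\pi(pap)\|\le\|U(a)\|$ for all $a\in M_c(N^-)$. Consider a system of the form (\ref{heckesystem}) and fix $i$ and $j$. Put $e_l'=x_j^{-1}e_lx_j$ and $d'=\sum_l(1-e'_l)$. Since $N^-$ is normal in $\overline G$, each $e'_l$ is a projection in $M_c(N^-)$. Hence $\|U(d')\|\le n$, and
\[
\|\Phi_{ij}(d^k)\|^2=\|\Phi_{jj}(d^ke_id^k)\|=\big\|\pi\big(p\,(d')^ke_i'(d')^k\,p\big)\big\|\le n^{2k}.
\]
The system is positive by Lemma \ref{lem:gram}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asc}]
Positivity clearly passes to restrictions. Conversely, suppose that $\pi$ is positive on $\He(H,\Gamma)$. We show by transfinite induction that it is positive on every $\He(H_\alpha,\Gamma)$. The successor step is Lemma \ref{lem:normal} for the pair $(H_{\alpha+1},\Gamma)$. The limit step holds because each matrix in the definition of positivity involves only finitely many group elements. The last assertion follows from Theorem \ref{thm:KLQ}(ii), since restrictions of bounded representations are bounded.
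\end{proof}

Together with Theorem \ref{thm:Palma}, this gives the first of the announced extensions.

\begin{corollary}\label{cor:qs}
Let $(G,\Gamma)$ be a Hecke pair. If $\Gamma$ lies in an ascendant subgroup $H$ for which $L^1(\overline H)$ is quasi-symmetric, then $C^*(L^1(G,\Gamma))\cong pC^*(\overline G)p$.
\end{corollary}

For example, let $G=\ZZ[i]^2\rtimes GL_2(\ZZ[i])$ and let $\Gamma$ consist of the four scalar matrices. The subgroup $H=\ZZ[i]^2\rtimes\Gamma$ is normal and virtually abelian, so the corollary applies. Here $\overline G=G$ is not amenable and $\Gamma$ is not subnormal.

In the next result the hypothesis concerns $G$ alone.

\begin{proposition}\label{prop:ext}
Suppose that $G$ has a normal subgroup $N$ of subexponential growth such that $G/N$ is locally nilpotent. Then, for every Hecke subgroup $\Gamma$,
\[
C^*(L^1(G,\Gamma))\cong pC^*(\overline G)p\cong C^*_r(G,\Gamma).
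\]
This applies in particular to all nilpotent-by-nilpotent groups.
\end{proposition}

We need two lemmas. The first is a version of the covering argument used in \cite[Section 2.4]{Palma}, which goes back to Hulanicki.

\begin{lemma}\label{lem:cover}
Let $D$ be a subgroup of a locally compact group $O$, and suppose that $O=DC$ for a compact open set $C\ni1$. For every compact set $V\subseteq O$ there is a finite set $F\subseteq D$ such that $V^k\subseteq F^kC$ for all $k\geq 1$. In particular $\mu(V^k)\le|F^k|\,\mu(C)$.
\end{lemma}

\begin{proof}
By compactness $CV\subseteq FC$ for some finite $F\subseteq D$. By induction $CV^k\subseteq F^kC$.
\end{proof}

\begin{lemma}\label{lem:subnormal}
Let $(G,\Gamma)$ be a Hecke pair and let $N\trianglelefteq G$ with $G/N$ locally nilpotent. Suppose that $G$ is generated by $N$, $\Gamma$ and a finite set. Then there is a subnormal subgroup $H\supseteq\Gamma$ such that $H^-=\theta(N)C$ for some compact open set $C\ni1$.
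\end{lemma}

\begin{proof}
Let $M$ be the closure of $\theta(N)$, let $Q=\overline G/M$, and let $D$ and $K$ be the images of $G$ and $\overline\Gamma$ in $Q$. Then $Q=DK$ is compactly generated and $D$ is locally nilpotent. By Lemma \ref{lem:cover}, $Q$ has polynomial growth, so by Losert's theorem it has a compact open normal subgroup $U$. The group $Q/U$ is finitely generated and is a quotient of $D$. Hence it is nilpotent, and all of its subgroups are subnormal.

The preimage $O$ of $UK$ in $\overline G$ is therefore an open subnormal subgroup containing $\overline\Gamma$. Since $O/M$ is compact, $O=MC$ for a compact open set $C\ni1$, and $MC=\theta(N)C$ because $C$ is open. The subgroup $H=\theta^{-1}(O)$ is subnormal in $G$, and $H^-=O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
The group $G$ is amenable, so the second isomorphism follows from Theorem \ref{thm:Tz}. For the first we must show that bounded representations are positive. This is tested on finitely many elements at a time, so we may assume that $G$ is generated by $N$, $\Gamma$ and a finite set. Take $H$ as in Lemma \ref{lem:subnormal}. By Lemma \ref{lem:cover} the group $H^-$ has subexponential growth, and so does its quotient $\overline H$. Now apply Theorem \ref{thm:Palma} and Corollary \ref{cor:qs}.
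\end{proof}

\section{Finite subgroups of solvable groups}\label{sec:fin}

All groups in this section are discrete. We call a group \emph{solvable-by-subexponential} if it has a solvable normal subgroup whose quotient has subexponential growth.

\begin{theorem}\label{thm:fin}
Suppose that every finitely generated subgroup of $G$ is solvable-by-subexponential. Then, for every finite subgroup $\Gamma$ of $G$,
\[
C^*(L^1(G,\Gamma))\cong pC^*(\overline G)p\cong C^*_r(G,\Gamma).
\]
\end{theorem}

The proof is an induction on the derived length, modelled on the Clifford--Mackey analysis of representations over a normal subgroup. The inductive step replaces the conjugates of $p$ by unrelated projections, so we prove a statement about systems.

\begin{definition}
A \emph{bounded system for $G$} is a system $\Phi$ over the group algebra $\CC G$ such that each $e_i$ lies in $\CC\Gamma_i$ for some finite subgroup $\Gamma_i$, and such that $\|\Phi_{ij}(g)\|\le C$ for some constant $C$, all $g\in G$ and all $i,j$.
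\end{definition}

We begin with an algebraic lemma. Results of this kind are familiar in the theory of group rings of nilpotent groups (see \cite{Passman}), and we include a proof of the case that we need.

\begin{lemma}\label{lem:simple}
Let $E$ be a countable group with a normal subgroup $F$ of finite index that is nilpotent of class at most two. If $X$ is a simple $\CC E$-module, then the image $D$ of $\CC E$ in $\End(X)$ is a simple algebra.
\end{lemma}

\begin{proof}
By Clifford's theorem $X$ is a finite direct sum of simple $\CC F$-modules $X_t$. These have countable dimension, so their endomorphisms are scalars. Let $B_t$ be the image of $\CC F$ in $\End(X_t)$. Commutators of elements of $F$ are central in $F$, and so act on $X_t$ by scalars. The image in $B_t$ of each element of $F$ is therefore a common eigenvector for the conjugation action of $F$. Two such images with the same eigencharacter are proportional, because their ratio commutes with $F$. Thus $B_t$ is a direct sum of one-dimensional eigenspaces with distinct characters, each spanned by an invertible element. A nonzero ideal is invariant under conjugation, so it contains one of these eigenspaces. Hence $B_t$ is simple as a module over $F\times F$, acting by left and right multiplication.

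The image $B$ of $\CC F$ in $\End(X)$ is a submodule of $\bigoplus B_t$, so it is semisimple over $F\times F$. The same then holds for each $Bg$ with $g\in E$, and for their sum $D$. By Maschke's averaging argument, $D$ is semisimple over $E\times E$. A nonzero ideal $I$ of $D$ thus has a complementary ideal $J$. From $IX=X$ and $JI=0$ we get $JX=0$, so $J=0$ and $I=D$.
\end{proof}

In the next four lemmas, $\Phi$ is a bounded system for $G$ with bound $C$, and $N$ is a normal subgroup of $G$ that is nilpotent of class at most two. The groups $H_i=N\Gamma_i$ are amenable. We fix a two-sided invariant mean $m$ on each of them and write $m_h$ for the mean in the variable $h\in H_i$. Means of bounded operator-valued or vector-valued functions are taken in the weak sense.

\begin{lemma}\label{lem:lower}
There is $c>0$ such that $m_h\|\Phi_{ii}(h)\xi\|^2\ge c\|\xi\|^2$ for all $i$ and all $\xi\in\K_i$.
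\end{lemma}

\begin{proof}
It suffices to treat one index $i$. Write $\Gamma$, $H$, $e$, $\phi$ for $\Gamma_i$, $H_i$, $e_i$, $\Phi_{ii}$. We first find an identity in a universal group. Let $F$ be the free nilpotent group of class two on generators $y_{k,\gamma}$, where $k\ge1$ and $\gamma\in\Gamma$. Let $E=F\rtimes\Gamma$, with $\delta y_{k,\gamma}\delta^{-1}=y_{k,\delta\gamma}$. Put $y_k=y_{k,1}$, and let $E_k$ be the subgroup generated by $\Gamma$ and $y_1,\dots,y_k$, so that $E=\bigcup_{k\ge0}E_k$. Let $\mathcal W=\bigcup_{k\ge1}E_{k-1}y_k$. We claim that
\begin{equation}\label{identity}
1=b(1-e)+\sum_{t=1}^r a_t\,e\,w_t
\end{equation}
for some $b,a_t\in\CC E$ and $w_t\in\mathcal W$.

If not, some maximal left ideal contains $1-e$ and all $ew$ with $w\in\mathcal W$. There is then a simple module $X$ and a nonzero $\zeta\in X$ with $e\zeta=\zeta$ and $ew\zeta=0$ for all $w\in\mathcal W$. Since $e$ does not act as zero, Lemma \ref{lem:simple} provides a finite sum $\sum b_sev_s$, with $b_s\in\CC E$ and $v_s\in E$, that acts as the identity on $X$. Choose $k$ such that all $v_s$ lie in $E_{k-1}$. Then $y_k\zeta=\sum b_se(v_sy_k)\zeta=0$, which is absurd. This proves (\ref{identity}).

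Each sequence $u=(u_k)$ in $N$ defines a homomorphism $E\to H$ that fixes $\Gamma$ and sends $y_k$ to $u_k$. Write $a(u)$ for the image of $a\in\CC E$. Applying this homomorphism and then $\phi$ to (\ref{identity}) gives $1=\sum_t\phi(a_t(u))\phi(w_t(u))$. Since $\|\phi(a_t(u))\|\le C\|a_t\|_1$, there is a constant $C'$, independent of $u$ and $\xi$, such that
\[
\|\xi\|^2\le C'\sum_{t=1}^r\|\phi(w_t(u))\xi\|^2 .
\]
Only finitely many variables $u_1,\dots,u_l$ occur on the right. The formula $\psi\mapsto[H:N]\,m(1_N\psi)$ defines a mean on $N$. We apply it first in $u_l$, then in $u_{l-1}$, and so on. If $w_t=vy_k$ with $v\in E_{k-1}$, then the $t$-th term does not depend on $u_{k+1},\dots,u_l$, and $v(u)$ depends only on $u_1,\dots,u_{k-1}$. By left invariance, the mean of this term in $u_k$ is at most
\[
[H:N]\;m_h\|\phi(v(u)h)\xi\|^2=[H:N]\;m_h\|\phi(h)\xi\|^2 .
\]
The remaining means preserve this bound. Hence $\|\xi\|^2\le C'r[H:N]\,m_h\|\phi(h)\xi\|^2$.
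\end{proof}

We now dilate each $\K_i$ to a unitary representation of $H_i$ without losing the uniform bound over $G$. The use of a mean is in the spirit of the Day--Dixmier unitarization argument.

\begin{lemma}\label{lem:dilate}
There are unitary representations $\rho_i$ of $H_i$ on Hilbert spaces $\LL_i\supseteq\K_i$, linear maps $\Psi_{ij}:\CC G\to B(\LL_j,\LL_i)$ and a constant $C_1$ with the following properties.
\begin{enumerate}
\item[(i)] $\rho_i(e_i)$ is the projection onto $\K_i$, and $\rho_i(H_i)\K_i$ spans a dense subspace of $\LL_i$.
\item[(ii)] $\|\Psi_{ij}(g)\|\le C_1$ for $g\in G$, and $\Phi_{ij}(a)$ is the compression of $\Psi_{ij}(a)$.
\item[(iii)] $\Psi_{ii}(1)=1$ and $\Psi_{ij}(a)^*=\Psi_{ji}(a^*)$. Moreover $\Psi_{ij}(bab')=\rho_i(b)\Psi_{ij}(a)\rho_j(b')$ for $b\in\CC H_i$ and $b'\in\CC H_j$.
\item[(iv)] $\Psi_{ij}(a)\rho_j(b)\Psi_{jk}(a')=\Psi_{ik}(aba')$ for all $b$ in the ideal $I_j$ of $\CC H_j$ generated by $e_j$.
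\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$, write $\phi=\Phi_{ii}$, and put $S=m_h\,\phi(h)^*\phi(h)$. By Lemma \ref{lem:lower}, $S\ge c$. For $a\in\CC G$ and $b\in\CC H_i$ we have
\[
m_h\,\Phi_{ij}(ha)^*\phi(hb)=m_h\,\Phi_{ij}(hb^*a)^*\phi(h).
\]
Indeed, both sides are linear in $b$, and for $b\in H_i$ the equality is right invariance. Replacing $b$ by $be_i$ does not change the left side, while $\Phi_{ij}(he_ib^*a)=\phi(h)\Phi_{ij}(b^*a)$. Therefore
\[
m_h\,\Phi_{ij}(ha)^*\phi(hb)=\Phi_{ji}(a^*b)\,S .
\]
In particular $\phi(b)S=m_h\,\phi(h)^*\phi(hb)$ and $\phi(b^*)S=m_h\,\phi(hb)^*\phi(h)$. These two means are adjoint to each other, so $S$ commutes with $\phi(\CC H_i)$. We obtain
\begin{equation}\label{reproduce}
\Phi_{ji}(a^*b)=m_h\,\Phi_{ij}(ha)^*S^{-1}\phi(hb)\qquad(a\in\CC G,\ b\in\CC H_i).
\end{equation}

Give $\CC H_i\otimes\K_i$ the Hermitian form $\langle b\otimes\xi,b'\otimes\eta\rangle=\langle\phi(b'^*b)\xi,\eta\rangle$. For $v=\sum_tb_t\otimes\xi_t$ put $f_v(h)=\sum_t\phi(hb_t)\xi_t$. By (\ref{reproduce}) with $j=i$,
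\[
\langle v,v\rangle=m_h\|S^{-1/2}f_v(h)\|^2\ge0,
\qquad\text{and hence}\qquad m_h\|S^{-1}f_v(h)\|\le c^{-1/2}\|v\| .
\]
Let $\LL_i$ be the Hausdorff completion and let $\rho_i$ be left multiplication. We embed $\K_i$ by $\xi\mapsto1\otimes\xi$. The vector $e_ib\otimes\xi-1\otimes\phi(b)\xi$ is orthogonal to every vector, and (i) follows.

Let $g\in G$ and let $v$ be as above. Formula (\ref{reproduce}) with $a=g^{-1}$ gives
\begin{equation}\label{oneside}
\Big\|\sum_t\Phi_{ji}(gb_t)\xi_t\Big\|\le C\,m_h\|S^{-1}f_v(h)\|\le Cc^{-1/2}\|v\| ,
\end{equation}
for all $i$ and $j$. Now let $v'=\sum_sb_s'\otimes\eta_s\in\CC H_j\otimes\K_j$. Formula (\ref{reproduce}) with $a=g^{-1}b'_s$ gives
\[
\sum_{s,t}\big\langle\Phi_{ji}(b_s'^*gb_t)\xi_t,\eta_s\big\rangle
=m_h\Big\langle S^{-1}f_v(h),\ \sum_s\Phi_{ij}(hg^{-1}b'_s)\eta_s\Big\rangle .
\]
By (\ref{oneside}) with $i$ and $j$ interchanged, the modulus of this number is at most $Cc^{-1}\|v\|\|v'\|$. Consequently the formula
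\begin{equation}\label{defpsi}
\big\langle\Psi_{ji}(a)(b\otimes\xi),\,b'\otimes\eta\big\rangle=\big\langle\Phi_{ji}(b'^*ab)\xi,\eta\big\rangle
\end{equation}
defines bounded operators, and (ii) holds with $C_1=C/c$. Property (iii) is immediate from (\ref{defpsi}). By (iii) it suffices to prove (iv) for $b=e_j$. By (i) and (\ref{defpsi}) we have $\rho_j(e_j)\Psi_{jk}(a')(b''\otimes\xi)=\Phi_{jk}(a'b'')\xi$, so this case follows from (\ref{defpsi}) and the product rule for $\Phi$.
\end{proof}

For the next two lemmas, recall that $C^*(H)\subseteq C^*(G)$ for every subgroup $H$ of $G$, and that restriction of functions extends to a conditional expectation $\EE:C^*(G)\to C^*(N)$ \cite[Section 2.5]{BO}.

\begin{lemma}\label{lem:base}
If $G/N$ has subexponential growth, then $\Phi$ is positive.
\end{lemma}

\begin{proof}
Let $d$ be as in Lemma \ref{lem:gram}, and let $X_k$ be a set of representatives for the cosets of $N$ that meet the support of $d^k$. Then $\limsup|X_k|^{1/k}\le1$ and $d^k=\sum_{g\in X_k}\EE(d^kg^{-1})g$. The norm of $d$ in $C^*(G)$ is at most $n$, so Lemma \ref{lem:dilate} gives
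\[
\|\Phi_{ij}(d^k)\|\le\sum_{g\in X_k}\big\|\rho_i\big(\EE(d^kg^{-1})\big)\Psi_{ij}(g)\big\|\le C_1|X_k|\,n^k .
\]
Now apply Lemma \ref{lem:gram}.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that every bounded system for every central extension of a subgroup of $G/N$ is positive. Then $\Phi$ is positive.
\end{lemma}

\begin{proof}
\emph{Step 1: we pass to projections that commute with $N$.} In the von Neumann algebra $C^*(G)^{**}$, let $R$ and $R_i$ be the weak$^*$ closures of $\CC N$ and $\CC H_i$. Then $R_i=C^*(H_i)^{**}$, so $\rho_i$ extends to a normal representation of $R_i$. Also $\EE$ extends to a normal conditional expectation onto $R$. It follows that
\[
\mathcal R=\bigoplus_{Ng\in G/N}Rg
\]
is a $^*$-algebra graded by $G/N$, where the sum is algebraic and the component of $a$ in $Rg$ is $\EE(ag^{-1})g$. For a finite set $X\subseteq G/N$, the subspace $\mathcal R_X=\bigoplus_{Ng\in X}Rg$ is defined by the equation $a=\sum_{Ng\in X}\EE(ag^{-1})g$. It is therefore weak$^*$ closed, and $\CC G\cap\mathcal R_X$ is weak$^*$ dense in it. In particular $R_i=\mathcal R_{H_i/N}$.

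Extend $\Psi_{ij}$ to $\mathcal R$ by $\Psi_{ij}(rg)=\rho_i(r)\Psi_{ij}(g)$. By Lemma \ref{lem:dilate}(iii) this is well defined. It is weak$^*$ continuous on each $\mathcal R_X$, and
\begin{equation}\label{homog}
\|\Psi_{ij}(a)\|\le C_1\|a\|\qquad\text{for homogeneous }a\in\mathcal R .
\end{equation}
Let $z_i$ be the central support of $e_i$ in $R_i$. It is the unit of the weak$^*$ closure of $I_i$, and $\rho_i(z_i)=1$ by Lemma \ref{lem:dilate}(i). Taking weak$^*$ limits in one variable at a time, we find that Lemma \ref{lem:dilate}(iii) holds for $a\in\mathcal R$, $b\in R_i$ and $b'\in R_j$, and that (iv) yields
\[
\Psi_{ij}(a)\Psi_{jk}(a')=\Psi_{ik}(az_ja')\qquad(a,a'\in\mathcal R).
\]
So $\Psi$ is a system over $\mathcal R$ with projections $z_i$. The Gram operator of $\Phi$ is a compression of the Gram operator $T'$ of $\Psi$, and it suffices to prove that $T'\ge0$.

\emph{Step 2: we localize at a character of the centre.} Let $\mathcal C$ be the commutant of $R$ in $\mathcal R$. It is a graded $^*$-subalgebra $\bigoplus_{s\in G/N}\mathcal C_s$ with weak$^*$ closed components, and it contains every $z_i$. Its identity component is the centre $Z$ of $R$, and $Z$ is central in $\mathcal C$.

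The matrices $(\Psi_{ij}(a_{ij}))$ with $a_{ij}\in\mathcal C$ form a unital $^*$-algebra of operators on $\bigoplus\LL_i$. Let $\mathcal D$ be its norm closure. It contains $T'$ and the projections $P_i$ onto $\LL_i$. It is enough to show that $\sigma(T')\ge0$ for each irreducible representation $\sigma$ of $\mathcal D$. Regard $\Psi_{ij}(a)$ as an element of $P_i\mathcal DP_j$. Then $\Theta_{ij}(a)=\sigma(\Psi_{ij}(a))$ defines a system over $\mathcal C$, on the ranges of the $\sigma(P_i)$, whose Gram operator is $\sigma(T')$.

The map $z\mapsto\bigoplus_i\rho_i(z)$ is a unital $^*$-homomorphism from $Z$ to the centre of $\mathcal D$. Hence there is a character $\chi$ of $Z$ such that $\Theta_{ij}(za)=\chi(z)\Theta_{ij}(a)$. Let $J$ be the graded $^*$-ideal spanned by $(\ker\chi)\mathcal C$. Then $\Theta$ descends to a system over $B=\mathcal C/J=\bigoplus_sB_s$, and the identity component of $B$ is $\CC$.

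\emph{Step 3: $B$ is a twisted group algebra.} Suppose that $B_s\ne0$, and choose $a\in\mathcal C_s\setminus J$ with polar decomposition $a=v|a|$. Then $|a|\in Z$. Also $v\in\mathcal C_s$, since $v$ is the weak$^*$ limit of $a(|a|+\varepsilon)^{-1}$ as $\varepsilon\downarrow0$. The projections $v^*v$ and $vv^*$ lie in $Z$, so they commute with $v$ and are therefore equal. Since $v\notin J$ and $v=v(v^*v)$, we have $\chi(v^*v)=1$. Thus the image of $v$ in $B$ is unitary. It spans $B_s$, because the identity component is $\CC$.

The homogeneous unitaries of $B$ therefore form a group $\widetilde G$ that spans $B$. It is a central extension, by the circle group, of the subgroup $\{s:B_s\ne0\}$ of $G/N$. Each $u\in\widetilde G$ lifts to a homogeneous element of norm one, so $\|\Theta_{ij}(u)\|\le C_1$ by (\ref{homog}).

The image of $z_i$ lies in the finite-dimensional $^*$-algebra $B^{(i)}=\bigoplus_{s\in H_i/N}B_s$. Let $\widetilde\Gamma_i$ consist of those $u\in\widetilde G\cap B^{(i)}$ for which left multiplication on $B^{(i)}$ has determinant one. This is a finite group that spans $B^{(i)}$. So $B^{(i)}$ is a quotient of the finite-dimensional $C^*$-algebra $\CC\widetilde\Gamma_i$, and the image of $z_i$ lifts to a projection $\widetilde e_i\in\CC\widetilde\Gamma_i$. Composing $\Theta$ with the $^*$-homomorphism $\CC\widetilde G\to B$ gives a bounded system for $\widetilde G$, with projections $\widetilde e_i$ and Gram operator $\sigma(T')$. By hypothesis $\sigma(T')\ge0$.
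\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
For $l\ge0$, let $\mathfrak S_l$ be the class of groups $G$ having normal subgroups $N\subseteq M$ such that $N$ is nilpotent of class at most two, $M/N$ is solvable of derived length at most $l$, and $G/M$ has subexponential growth. We claim that every bounded system for a group in $\mathfrak S_l$ is positive.

For $l=0$ this is Lemma \ref{lem:base}. Let $l\ge1$, and let $\widetilde G$ be a central extension of a subgroup $Q$ of $G/N$. The $(l-1)$-st derived subgroup $A$ of $Q\cap(M/N)$ is abelian and normal in $Q$. Its preimage in $\widetilde G$ is normal and nilpotent of class at most two. The quotient $Q/A$ has a normal subgroup of derived length at most $l-1$ whose quotient embeds in $G/M$. So $\widetilde G\in\mathfrak S_{l-1}$, and the claim follows by induction from Lemma \ref{lem:step}.

Now let $(G,\Gamma)$ be as in the theorem. The hypothesis passes to quotients, so we may assume that the pair is reduced. Then $M_c(\overline G)=\CC G$. If $\pi$ is a bounded $^*$-representation of $\He(G,\Gamma)$, each system (\ref{heckesystem}) is a bounded system for $G$. Restricting it to the subgroup generated by the finite groups $x_i\Gamma x_i^{-1}$ does not change its Gram operator, and this subgroup belongs to some $\mathfrak S_l$. Hence $\pi$ is positive, and Theorem \ref{thm:KLQ}(ii) gives the first isomorphism. The second follows from Theorem \ref{thm:Tz}, since $G$ is amenable.
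\end{proof}

By Theorem \ref{thm:asc}, the first isomorphism in Theorem \ref{thm:fin} still holds if the hypothesis is imposed only on an ascendant subgroup containing $\Gamma$.

\begin{corollary}\label{cor:linear}
We have $C^*(L^1(G,\Gamma))\cong pC^*(\overline G)p\cong C^*_r(G,\Gamma)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ is a linear group over a field, amenable as a discrete group, and $\Gamma$ is finite;
\item[(ii)] $G$ is virtually polycyclic and $\Gamma$ is any Hecke subgroup.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), the finitely generated subgroups of $G$ are virtually solvable by the Tits alternative \cite{Tits}.

In case (ii) it is enough to know that the core of $\Gamma$ has finite index in $\Gamma$, for then Theorem \ref{thm:fin} applies to the reduction. This is a special case of the main result of \cite{CKRW}, and the argument is short. Let $Y\ni1$ be a finite symmetric generating set of $G$. The subgroup $\Gamma_0=\bigcap_{y\in Y}y\Gamma y^{-1}$ has finite index in $\Gamma$. By Mal'cev's theorem, every subgroup of a virtually polycyclic group is closed in the profinite topology (see \cite[5.4.16]{Robinson}). So there is a normal subgroup $M$ of finite index in $G$ with $\Gamma\cap M\subseteq\Gamma_0$. Then $y^{-1}(\Gamma\cap M)y\subseteq\Gamma\cap M$ for all $y\in Y$, so $\Gamma\cap M$ is normal in $G$.
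\end{proof}

\begin{remark}\label{rem:two}
If $\Gamma$ has order two, then (\ref{iso}) holds for every group $G$. Indeed, in (\ref{heckesystem}) each $1-e_i$ then has $\ell^1$-norm at most one. Hence $\|d^k\|_1\le n^k$, and Lemma \ref{lem:gram} applies to every bounded representation.
\end{remark}

\section{Hall's equivalence}\label{sec:hall}

Theorem \ref{thm:asc} does not assume that the representation is bounded, so it also applies to the full Hecke $C^*$-algebra.

\begin{proposition}
If $\Gamma$ is an ascendant Hecke subgroup of $G$, then $C^*(G,\Gamma)$ exists,
\[
C^*(G,\Gamma)\cong C^*(L^1(G,\Gamma))\cong pC^*(\overline G)p ,
\]
and Hall's equivalence holds.
\end{proposition}

\begin{proof}
Every $^*$-representation of $\He(\Gamma,\Gamma)=\CC$ is positive. Apply Theorem \ref{thm:asc} with $H=\Gamma$, and then Theorem \ref{thm:KLQ}(iii).
\end{proof}

The case $\Gamma\trianglelefteq N\trianglelefteq G$ is due to Kaliszewski, Landstad and Quigg \cite{KLQ}. For longer chains, the existence of $C^*(G,\Gamma)$ and the first isomorphism were obtained by Palma \cite{PalmaEnv}. What the proposition adds is the second isomorphism, and with it Hall's equivalence.

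\begin{proposition}
Suppose that $G$ has a locally finite normal subgroup $N$ such that $G/N$ is locally nilpotent. Then, for every Hecke subgroup $\Gamma$, the algebra $C^*(G,\Gamma)$ exists,
\[
C^*(G,\Gamma)\cong C^*(L^1(G,\Gamma))\cong pC^*(\overline G)p\cong C^*_r(G,\Gamma),
\]
and Hall's equivalence holds.
\end{proposition}

\begin{proof}
Since $G$ is amenable, it suffices by Theorems \ref{thm:KLQ} and \ref{thm:Tz} to show that every $^*$-representation $\pi$ of $\He(G,\Gamma)$ is positive. As before, we may assume that $G$ is generated by $N$, $\Gamma$ and a finite set. Take $H$ and $C$ as in Lemma \ref{lem:subnormal}, and let $Y\subseteq H$ be finite and symmetric. By Lemma \ref{lem:cover}, the group generated by $\overline\Gamma\cup\theta(Y)$ is contained in $\langle F\rangle C$ for some finite $F\subseteq\theta(N)$. This set is compact because $N$ is locally finite. So $\Gamma$ has finite index in $H_Y=\langle\Gamma,Y\rangle$.

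The Schlichting completion of $(H_Y,\Gamma)$ is thus finite. The restriction of $\pi$ to $\He(H_Y,\Gamma)$ is then automatically bounded, and it is positive by Theorems \ref{thm:Palma} and \ref{thm:KLQ}(ii). As $Y$ was arbitrary, $\pi$ is positive on $\He(H,\Gamma)$. Theorem \ref{thm:asc} completes the proof.
\end{proof}

This covers locally nilpotent groups and locally finite groups. It also covers $FC$-groups, whose commutator subgroups are locally finite. For these three classes the conclusion was proved in \cite[Section 6]{Palma} when $\Gamma$ is finite.

\section{An amenable counter-example}\label{sec:ex}

We now answer the question at the end of \cite{Palma}. The construction combines two known ingredients. One is Tzanev's observation \cite[Example 3.4]{Tzanev} that the Hecke algebra of the infinite dihedral group, relative to a reflection, has unbounded $^*$-representations. The other is the Schr\"odinger--Weil representation over a local field \cite{Weil}, whose matrix coefficients decay exponentially along the dilations. Multiplying by such a coefficient makes a dihedral representation bounded without making it positive.

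Fix a prime $q$. For a commutative ring $R$, let $\Heis(R)$ be the set $R^3$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
Let $D=\langle a,w\mid w^4=1,\ waw^{-1}=a^{-1}\rangle=\ZZ\rtimes\ZZ/4\ZZ$. If $q$ is invertible in $R$, then $D$ acts on $\Heis(R)$ by the automorphisms
\begin{equation}\label{action}
a\cdot(x,y,z)=(q^{-1}x,\,qy,\,z),\qquad w\cdot(x,y,z)=(y,\,-x,\,z-xy).
\end{equation}

\begin{theorem}\label{thm:ex}
Let $G=\Heis(\ZZ[1/q])\rtimes D$ and $\Gamma=\Heis(\ZZ)\rtimes\langle w\rangle$. Then $G$ is finitely generated, solvable and linear over $\QQ$, and $(G,\Gamma)$ is a Hecke pair whose Schlichting completion is amenable. However,
\[
C^*(L^1(G,\Gamma))\ncong pC^*(\overline G)p .
\]
\end{theorem}

\begin{proof}
The group $G$ is solvable and is generated by $a$, $w$ and $(1,0,0)$. In the coordinates $(x,y,z-xy/2)$, the group $D$ fixes the last coordinate and acts on the first two as a subgroup of $SL_2(\QQ)$. So $G$ is a subgroup of the Jacobi group $\Heis(\QQ)\rtimes SL_2(\QQ)\subseteq GL_4(\QQ)$.

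The group $G$ is dense in $\mathbf G=\Heis(\QQ_q)\rtimes D$, where $D$ is discrete. Put $\Lambda=\Heis(\ZZ_q)$. Then $K=\Lambda\rtimes\langle w\rangle$ is a compact open subgroup of $\mathbf G$, and $G\cap K=\Gamma$. Hence $(G,\Gamma)$ is a Hecke pair, its double cosets correspond to those of $K$ in $\mathbf G$, and the average in (\ref{product}) may be taken over $K$. Since $G$ is solvable, $\overline G$ is amenable. By Theorem \ref{thm:KLQ}(ii), it remains to construct a bounded $^*$-representation that is not positive.

Let $\psi$ be a character of $\QQ_q$ with kernel $\ZZ_q$, and give $\ZZ_q$ measure one. On $L^2(\QQ_q)$ define unitary operators by
\begin{gather*}
(\rho(x,y,z)\xi)(t)=\psi(z+yt)\,\xi(t+x),\\
(\rho(a)\xi)(t)=q^{-1/2}\xi(qt),\qquad (\rho(w)\xi)(t)=\int_{\QQ_q}\xi(s)\psi(st)\,ds .
\end{gather*}
The first formula is a representation of $\Heis(\QQ_q)$. Changes of variable show that conjugation by $\rho(a)$ and $\rho(w)$ implements (\ref{action}), and that $\rho(w)\rho(a)=\rho(a)^{-1}\rho(w)$. Fourier inversion gives $\rho(w)^4=1$. Thus $\rho$ is a unitary representation of $\mathbf G$.

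Let $\Omega$ be the characteristic function of $\ZZ_q$. A $\Lambda$-fixed vector is supported in $\ZZ_q$ and is invariant under translation by $\ZZ_q$. So $\int_\Lambda\rho(\lambda)\,d\lambda$ is the projection onto $\CC\Omega$. Moreover $\rho(w)\Omega=\Omega$. The function $\varphi(g)=\langle\rho(g)\Omega,\Omega\rangle$ is therefore $K$-biinvariant, and
\begin{equation}\label{sph}
\int_\Lambda\varphi(g\lambda w^jh)\,d\lambda=\varphi(g)\varphi(h)\qquad(g,h\in\mathbf G)
\end{equation}
for each $j$ separately.

For $g=ua^kw^j$ with $u\in\Heis(\QQ_q)$, put $\nu(g)=k$. The function $\rho(g)\Omega$ has modulus $q^{-k/2}$ on a coset of $q^{-k}\ZZ_q$, which has measure $q^k$, and it vanishes elsewhere. Hence
\begin{equation}\label{decay}
|\varphi(g)|\le q^{-k/2}\min(1,q^k)=q^{-|\nu(g)|/2}.
\end{equation}
Let $\tau=\frac12\log q$ and define
\[
\omega(g)=\cosh(\tau\nu(g))\,\varphi(g).
\]
The function $|\nu|$ is $K$-biinvariant and invariant under inversion. So $\omega$ is $K$-biinvariant, $\omega(1)=1$ and $\omega(g^{-1})=\overline{\omega(g)}$. By (\ref{decay}), $|\omega|\le1$. For $\lambda\in\Lambda$ we have $\nu(g\lambda w^jh)=\nu(g)\pm(-1)^j\nu(h)$, with a sign that depends only on $g$. Together with (\ref{sph}) this gives
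\[
\int_K\omega(g\kappa h)\,d\kappa
=\frac{\cosh\big(\tau\nu(g)+\tau\nu(h)\big)+\cosh\big(\tau\nu(g)-\tau\nu(h)\big)}{2}\,\varphi(g)\varphi(h)
=\omega(g)\omega(h).
\]
By (\ref{product}), the formula $\pi(\epsilon_g)=\omega(g)$ defines a bounded one-dimensional $^*$-representation of $\He(G,\Gamma)$.

Finally, let $u_j=(j/q,0,0)$ for $0\le j<q$, and put
\[
f=ap-q^{-1/2}\sum_{j=0}^{q-1}u_jp\ \in\ C_c(\overline G)p .
\]
The vectors $\rho(u_j)\Omega$ are the characteristic functions of the $q$ cosets of $\ZZ_q$ in $q^{-1}\ZZ_q$, and $\rho(a)\Omega$ is $q^{-1/2}$ times their sum. Hence
\[
\omega(u_i^{-1}u_j)=\delta_{ij},\qquad \omega(u_j^{-1}a)=\omega(a^{-1}u_j)=q^{-1/2}\cosh\tau .
\]
It follows that
\[
\pi(f^*f)=2-2\cosh\tau=2-q^{1/2}-q^{-1/2}<0 ,
\]
so $\pi$ is not positive.
\end{proof}

The example shows that Theorem \ref{thm:fin} and Corollary \ref{cor:linear}(i) fail for infinite Hecke subgroups. It also shows that ``locally nilpotent'' cannot be replaced by ``virtually cyclic'' in Proposition \ref{prop:ext}. That proposition does apply to the subgroup $\Heis(\ZZ[1/q])\rtimes\langle a,w^2\rangle$, which is nilpotent-by-abelian and has index two in $G$.

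Theorem \ref{thm:fin} and Remark \ref{rem:two} give partial answers to the following restricted form of Palma's question, which we leave open.

\begin{question}
Does (\ref{iso}) hold for every finite subgroup $\Gamma$ of every amenable discrete group $G$?
\end{question}

\end{document}
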